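# A short proof of the Goodall–de Mier characterization of 3-Pfaffian 2-suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodall and de Mier characterized, by forbidden subgraphs, the graphs whose 2-suspension is a 3-Pfaffian hypergraph. We give a short direct proof. Their four forbidden subgraphs together express a single condition about vertices of degree one. Under this condition, an extremal choice gives a vertex $r$ such that every quasi-perfect matching of $G$ is a perfect matching of $G-r$ plus one edge at $r$. The required orientation can then be written down explicitly.

## 1. Introduction

### Definitions

Graphs are finite and simple. A *leaf* is a vertex of degree one. A subgraph $J$ of $G$ is *central* if $G-V(J)$ has a perfect matching, possibly empty.

For a matching $N$ of an oriented graph, let $[N]$ be the word that lists its edges, each as tail followed by head. The order of the edges affects $[N]$ only by an even permutation. The orientation is *Pfaffian* if the words of any two perfect matchings differ by an even permutation. A graph is *Pfaffian* if it has such an orientation.

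A *3-graph* is a 3-uniform hypergraph. A *spanning tree* is a set $T$ of its triples such that the incidence graph between all the vertices and $T$ is a tree. An *orientation* chooses a 3-cycle on each triple.

Fix an order of the vertices, so that a word listing each vertex once has a sign. The product of the 3-cycles of a spanning tree $T$ is a cycle $(s_1\,s_2\cdots s_m)$ through all the vertices, and one sets
$$\operatorname{sgn}T=\operatorname{sgn}(s_1s_2\cdots s_m).$$
This definition is due to Masbaum and Vaintrob [3, §§3.2–3.3]. They show that it depends neither on the order of the factors nor on the starting point of the cycle. A 3-graph is *3-Pfaffian* if some orientation gives all its spanning trees the same sign. As in [1], this holds vacuously if there are no spanning trees.

For $u,v\notin V(G)$, the *2-suspension* $G^{u,v}$ is the 3-graph on $V(G)\cup\{u,v\}$ with triples $uab$ and $vab$ for every edge $ab$ of $G$. We call $u$ and $v$ the respective *apexes* of these triples.

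Let $P_6$ be the path with six edges. Let $K_{2,3}^-$ be $K_{2,3}$ minus an edge, that is, a 4-cycle with a pendant edge.

### The theorem

We prove the forbidden-subgraph theorem of [1].

**Theorem** (Goodall and de Mier [1, Theorem 5.11]). *For any graph $G$, the 3-graph $G^{u,v}$ is 3-Pfaffian if and only if*

- **(i)** *$G-x$ is Pfaffian for every non-isolated vertex $x$, and*
- **(ii)** *$G$ has no central subgraph isomorphic to $C_3$, $C_5$, $P_6$ or $K_{2,3}^-$.*

In [1], condition (i) is written for every vertex, after an earlier remark that spanning trees exist only if $G$ has no isolated vertex. For graphs without isolated vertices the two statements are identical. To cover all graphs, the word "non-isolated" is needed. If $G$ is $K_{3,3}$ plus an isolated vertex $x$, then $G^{u,v}$ is vacuously 3-Pfaffian, but $G-x$ is not Pfaffian.

### Previous work and what is new

The Pfaffian matrix-tree theorem [3] counts spanning trees in polynomial time once a 3-Pfaffian orientation is given. Matoya and Oki [4] later placed this fact in the setting of linear matroid parity. The theorem above is an analogue of Little's characterization of Pfaffian bipartite graphs [2].

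The only earlier proof I know is the original one. After computing the signs of trees, it has three stages:

1. It classifies the components of a union of two quasi-perfect matchings [1, Lemma 5.5].
2. It characterizes 3-Pfaffian orientations by their behaviour on even cycles and on paths of lengths two and four, through a case analysis of those components [1, Theorem 5.10].
3. It analyses an edge-minimal counterexample, using both results.

The proof below needs none of these stages. It never takes the union of two quasi-perfect matchings, and it does not use the cycle criterion for Pfaffian orientations. The new ingredients are the reformulation of (ii) as a leaf condition (Lemma 3), the direct derivation of that condition (Step 2), and the extremal choice of a vertex $r$ (Step 3). They also give a structural form of the theorem with only one Pfaffian test (Corollary 4).

The sign computations in Section 2 are essentially Lemmas 5.3, 5.4 and 5.7 of [1], and are proved again here. The subdivided star centred at $r$ also appears in [1], as a component of the minimal counterexample. Here it is found directly in $G$. The proof of the theorem uses nothing beyond the definitions above.

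## 2. Spanning trees and their signs

Following [1], a *quasi-perfect matching* of $G$ is a spanning subgraph consisting of a two-edge path $xyz$ and a perfect matching $M$ of $G-\{x,y,z\}$. We write it as $xyz+M$.

An orientation of $G^{u,v}$ is the same as a pair $D_u,D_v$ of orientations of $G$. For $w\in\{u,v\}$, the 3-cycle $(w\,a\,b)$ corresponds to $a\to b$ in $D_w$. In that case put $\varepsilon_w(a,b)=1$ and $\varepsilon_w(b,a)=-1$. An edge is *opposite* if $D_u$ and $D_v$ direct it differently.

**Lemma 1.** *The spanning trees of $G^{u,v}$ are obtained by taking a quasi-perfect matching $xyz+M$ and giving each of its edges an apex, with different apexes for $xy$ and $yz$. If $xy$ has apex $u$, then*
$$\operatorname{sgn}T=\varepsilon_u(x,y)\,\varepsilon_v(y,z)\,\operatorname{sgn}\big(u\,x\,v\,y\,z\,[M]\big),\tag{1}$$
*where an edge of $M$ with apex $w$ is directed as in $D_w$.*

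*Proof.* Two triples of a tree cannot share two vertices, so the edges with a given apex form a matching. Conversely, the triples joining a matching to one apex form a tree. The union of such a tree at $u$ and such a tree at $v$ is a spanning tree exactly when they cover all vertices and have just one vertex $y$ in common. This is the first assertion.

Following a cycle through $a$ by the 3-cycle $(a\,b\,c)$, where $b$ and $c$ are new vertices, inserts $bc$ just before $a$. Moving a block of two adjacent letters is an even permutation, so for the purpose of computing signs we may insert $bc$ anywhere.

Build $T$ by starting with the triple $vyz$, attaching $uxy$ at $y$, and attaching each remaining triple at its apex. The initial word is $vyz$ or $vzy$, according as $\varepsilon_v(y,z)$ is $1$ or $-1$. The next block is $ux$ or $xu$, according as $\varepsilon_u(x,y)$ is $1$ or $-1$. The other blocks make up $[M]$. This gives (1). ∎

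One special case will be used twice. Let $xy$ be an edge and $N$ a perfect matching of $G-x$. Let $T(x,y,N)$ be the tree in which $xy$ has apex $u$ and all edges of $N$ have apex $v$. Then (1) reads
$$\operatorname{sgn}T(x,y,N)=\varepsilon_u(x,y)\,\operatorname{sgn}\big(u\,x\,v\,[N]\big),\tag{2}$$
with $N$ directed as in $D_v$.

**Lemma 2.** *The trees obtained from a quasi-perfect matching $Q$ all have the same sign if and only if $Q$ has exactly one opposite edge and that edge lies on its two-edge path.*

*Proof.* The trees obtained from $Q=xyz+M$ are connected by two kinds of move. The first changes the apex of one edge of $M$. By (1), it preserves the sign exactly when that edge is not opposite.

The second exchanges the apexes of $xy$ and $yz$, and so exchanges $x$ and $z$ in (1). The word changes sign, and the factor $\varepsilon_u(x,y)\varepsilon_v(y,z)$ becomes
$$\varepsilon_u(z,y)\varepsilon_v(y,x)=\varepsilon_v(x,y)\varepsilon_u(y,z).$$
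So this move preserves the sign if and only if exactly one of $xy$ and $yz$ is opposite. ∎

## 3. Proof of the theorem

**Lemma 3.** *Condition (ii) is equivalent to the following.*

**(L)** *For every quasi-perfect matching $xyz+M$, at least one of $x,z$ is a leaf of $G$.*

*Proof.* Suppose $xyz+M$ violates (L), so there are edges $xa$ and $zb$ with $a,b\ne y$. If $xz$ is an edge, there is a central $C_3$. Otherwise $a$ and $b$ have partners $a'$ and $b'$ in $M$. The edges of the walk $a'\,a\,x\,y\,z\,b\,b'$ form a $K_{2,3}^-$ if $b=a$, a $C_5$ if $b=a'$, and a $P_6$ otherwise. The rest of $M$ shows that this subgraph is central.

Conversely, each of the four graphs has a quasi-perfect matching whose two-edge path has both ends of degree two. In $C_3$ or $C_5$, take any two-edge path. In $P_6$, take the middle two edges. In $K_{2,3}^-$, take the path left after deleting both ends of the pendant edge. If such a subgraph is central, adding a perfect matching of the remaining vertices gives a violation of (L). ∎

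### Necessity

Fix an orientation in which all spanning trees have the same sign.

**Step 1: (i) holds.** Fix a vertex $x$ with a neighbour $y$. By (2), the sign of $u\,x\,v\,[N]$ is the same for all perfect matchings $N$ of $G-x$. Hence $D_v$ restricts to a Pfaffian orientation of $G-x$.

**Step 2: (L) holds.** Let $xyz+M$ be a quasi-perfect matching. By Lemma 2 we may name its ends so that $xy$ is opposite. We claim that $z$ is a leaf. Suppose it has a neighbour $b\ne y$.

If $b=x$, then any two edges of the triangle $xyz$ form a quasi-perfect matching with $M$. By Lemma 2, exactly one of every two edges of this triangle is opposite, which is impossible.

If $b\ne x$, let $bb'\in M$. The path $zbb'$ and the matching $M-bb'+xy$ form a quasi-perfect matching. Its opposite edge $xy$ lies outside its path, contrary to Lemma 2.

### Sufficiency

Assume (i) and (L). We may assume that $G$ has a quasi-perfect matching, since otherwise there are no spanning trees.

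**Step 3: one vertex is an end of every path.** Among all vertices that are an end of the two-edge path of some quasi-perfect matching, choose $r$ of largest degree in $G$. Then $r$ is not isolated, and $G-r$ has a perfect matching $N_0$.

Let $y$ be any neighbour of $r$, and let $y'$ be its partner in $N_0$. Then $N_0+ry$ is a quasi-perfect matching with path $ryy'$. Thus $\deg y'\le\deg r$, and (L) forces $\deg y'=1$. We have shown:
$$\text{every neighbour } y \text{ of } r \text{ is adjacent to a leaf } y'\ne r.\tag{3}$$

Now let $Q$ be any quasi-perfect matching. To cover $r$, it contains some edge $ry$. To cover the leaf $y'$, it contains $yy'$. Its two-edge path is therefore $ryy'$, and
$$Q=N+ry\quad\text{for a perfect matching } N \text{ of } G-r.\tag{4}$$

**Step 4: the orientation.** By (i), $G-r$ has a Pfaffian orientation. Use it for both $D_u$ and $D_v$ on $G-r$. Direct the edges at $r$ away from $r$ in $D_u$, and towards $r$ in $D_v$.

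The only opposite edge of $Q=N+ry$ is $ry$, which lies on its two-edge path. By Lemma 2 and (2), every tree obtained from $Q$ has sign
$$\operatorname{sgn}T(r,y,N)=\operatorname{sgn}\big(u\,r\,v\,[N]\big).$$
This does not involve $y$. It does not depend on $N$, because the orientation of $G-r$ is Pfaffian. Hence all spanning trees have the same sign. ∎

## 4. Two consequences

The proof describes the 3-Pfaffian 2-suspensions explicitly.

**Corollary 4.** *Suppose $G$ has $2n+1$ vertices and $G^{u,v}$ has a spanning tree. Then $G^{u,v}$ is 3-Pfaffian if and only if there is a vertex $r$ satisfying (3) such that $G-r$ is Pfaffian. In that case $G^{u,v}$ has*
$$2^n\,\deg(r)\,\operatorname{pm}(G-r)$$
*spanning trees, where $\operatorname{pm}$ denotes the number of perfect matchings.*

*Proof.* Steps 1–3 give the vertex $r$. Conversely, (4) uses only (3), and Step 4 uses only (4) and a Pfaffian orientation of $G-r$. By (4) there are $\deg(r)\operatorname{pm}(G-r)$ quasi-perfect matchings. By Lemma 1 each gives $2\cdot 2^{n-1}$ trees. ∎

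We also recover the bipartite form of the theorem. An *even subdivision* of a graph replaces each edge by a path with an even number of internal vertices. Little's theorem [2] states that a bipartite graph is Pfaffian if and only if it has no central even subdivision of $K_{3,3}$.

**Corollary 5** ([1, Corollary 5.12]). *Let $G$ be bipartite. Then $G^{u,v}$ is 3-Pfaffian if and only if $G$ has neither a central $P_6$ or $K_{2,3}^-$, nor an even subdivision $J$ of $K_{3,3}$ such that $G-V(J)$ has a quasi-perfect matching.*

*Proof.* Suppose such a $J$ exists, and let $xyz+M$ be a quasi-perfect matching of $G-V(J)$. Then $x$ is not isolated and $J$ is central in $G-x$, so (i) fails by Little's theorem. Necessity now follows from the theorem.

For sufficiency, we may assume that $G$ has a quasi-perfect matching. Since $G$ has no odd cycles, (ii) holds. Step 3 uses only (L), so it gives a non-isolated vertex $r$ satisfying (3). Fix a neighbour $y$ of $r$, with its leaf $y'$.

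If $G-r$ were not Pfaffian, Little's theorem would give an even subdivision $J$ of $K_{3,3}$ in $G-r$ and a perfect matching $M$ of $G-r-V(J)$. The leaf $y'$ is not in $J$, so $yy'\in M$. Then $M+ry$ is a quasi-perfect matching of $G-V(J)$, contrary to hypothesis. Hence $G-r$ is Pfaffian, and Corollary 4 applies. ∎

## References

[1] A. Goodall and A. de Mier, Spanning trees of 3-uniform hypergraphs, *Adv. in Appl. Math.* 47 (2011), 840–868; arXiv:1002.3331. Statement numbers refer to the arXiv version.

[2] C. H. C. Little, A characterization of convertible (0,1)-matrices, *J. Combin. Theory Ser. B* 18 (1975), 187–208.

[3] G. Masbaum and A. Vaintrob, A new matrix-tree theorem, *Int. Math. Res. Not.* 2002, no. 27, 1397–1426; arXiv:math/0109104.

[4] K. Matoya and T. Oki, Pfaffian pairs and parities: counting on linear matroid intersection and parity problems, arXiv:1912.00620.
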